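\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
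\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cstarlattice}{\text{C$^*$-Lat}}

\begin{document}

\title[The C*-envelope of commuting contractions]{The C*-envelope of three or more\\ commuting contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal operator algebra of one or two commuting contractions has a commutative $\rC^*$-envelope, by the dilation theorems of Sz.-Nagy and And\^o. For $d\geq3$ commuting contractions, unitary dilations need not exist, and the $\rC^*$-envelope has remained unidentified. We prove that it is the whole universal $\rC^*$-algebra of $d$ commuting contractions. This commutative operator algebra therefore has exactly one $\rC^*$-cover, which answers a question of Humeniuk, Ramsey and Scherer. It also follows that the family of commuting $d$-tuples of contractions has no model, in the sense of Agler, other than itself. The same method gives a non self-adjoint commutative operator algebra of dimension $16$ with exactly one $\rC^*$-cover.
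\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A dilation theorem trades a family of operators for a smaller and better behaved one, and the $\rC^*$-envelope of Arveson and Hamana \cite{Arv,Hamana} records the best trade that is possible. The basic example is the universal unital operator algebra $\U_d$ generated by $d$ commuting contractions. Its maximal $\rC^*$-cover is the universal $\rC^*$-algebra of $d$ commuting contractions, which has every singly generated unital $\rC^*$-algebra as a quotient. When $d=1$ or $d=2$, the theorems of Sz.-Nagy and And\^o provide commuting unitary dilations \cite{Ando,Paulsen}, and the $\rC^*$-envelope is merely $\rC(\bbT^d)$.

Parrott discovered in 1970 that three commuting contractions need not have a commuting unitary dilation \cite{Parrott}. Soon afterwards, even von Neumann's inequality was shown to fail for triples \cite{CD,Var}. General theory still guarantees an optimal substitute for commuting unitaries. In Agler's model theory it is the smallest model, or boundary, of the family \cite{Agler}. In the language of operator algebras it is the $\rC^*$-envelope of $\U_d$, which is generated by the maximal tuples, namely those without non-trivial dilations \cite{DM,MS}. The problem is to say what this substitute is. For commuting row contractions and spherical contractions, the extremal tuples were determined by Richter and Sundberg \cite{RS}. For triples of commuting contractions, Timko showed that many of the classical counterexamples are extremal \cite{Timko}. To our knowledge, neither the boundary nor the $\rC^*$-envelope has been identified for any $d\geq3$.

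A second problem comes from the lattice of $\rC^*$-covers of an operator algebra \cite{HumRam}. This lattice is a single point precisely when the $\rC^*$-envelope and the maximal $\rC^*$-cover agree. Kirchberg and Wassermann constructed an infinite-dimensional operator system with the analogous property \cite{KW}, and Lupini proved an operator space version for the non-commutative Gurarij space \cite{Lupini}. Recently, Humeniuk, Ramsey and Scherer built non self-adjoint operator algebras with a one point lattice, and asked whether a commutative one exists \cite{HRS}. Lupini's theorem suggests looking for an infinitely generated example, by giving a suitable operator space the zero product. It turns out that a classical, finitely generated algebra already has the property.

We settle both problems by proving that
\[
\rC^*_e(\U_d)=\rC^*_{\max}(\U_d)\qquad\text{for every } d\geq3.
\]
Thus And\^o's theorem has no replacement in three variables that can be expressed by $*$-polynomial identities or norm bounds. If every commuting triple of contractions dilates to one satisfying such a condition, then every commuting triple satisfied it to begin with. Our result determines the $\rC^*$-algebra that the maximal tuples generate. We do not classify the individual maximal tuples.

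Section \ref{s:prelim} fixes notation and reduces the problem to an approximation by maximal representations. In Section \ref{s:maximal}, we give a linear test for the maximality of a tuple of matrices, and apply it to M\"obius transforms of Parrott's example. The main construction occupies Section \ref{s:limits}, where every commuting tuple of strictly contractive matrices is exhibited as a direct summand of a norm limit of maximal tuples (Theorem \ref{t:limit}). In Section \ref{s:envelope}, we identify the $\rC^*$-envelope (Theorem \ref{t:main}) and Agler's boundary (Corollary \ref{c:model}), and we obtain a finite-dimensional commutative algebra with a one point lattice (Theorem \ref{t:finite}).

One step of our argument parallels an idea of Humeniuk, Ramsey and Thompson \cite{HRT}. They take a direct sum of finite-dimensional representations, discard the blocks one at a time, and compute the limit of the resulting chain of $\rC^*$-algebras. The limit can lose a property shared by all of the blocks: truncated shifts, for instance, lead to $S\oplus S^*$, where $S$ is the unilateral shift. Our passage to norm limits can be phrased in the same way, with blocks that are \emph{maximal}. Every stage of the chain is then a quotient of the $\rC^*$-envelope, and so is the limit, which we arrange to contain a prescribed tuple $Y$ as a direct summand. To make the blocks, we place $Y$ next to several Parrott triples and tilt the inner product slightly. The vectors on which the Parrott triples act isometrically then acquire small components in the space of $Y$, and these components rule out every non-trivial dilation. The final step, in which density of maximal matrix representations is combined with residual finite-dimensionality, follows \cite{HRS}. The residual finite-dimensionality that we need is due to Clou\^atre and Dor-On \cite{CDO}.

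\section{Preliminaries}\label{s:prelim}

All operator algebras are unital, and a {\bf representation} is a unital completely contractive homomorphism into some $B(\H)$. Inner products are linear in the first variable, and $P_\X$ is the orthogonal projection onto a subspace $\X$. We refer to \cite{BLM,Paulsen} for background.

\begin{definition}
A {\bf C*-cover} $(\B,\iota)$ of an operator algebra $\A$ is a completely isometric homomorphism $\iota$ from $\A$ into a $\rC^*$-algebra $\B$ that is generated by $\iota(\A)$. A {\bf morphism} $(\C,j)\to(\B,\iota)$ is a $*$-homomorphism $\theta:\C\to\B$ with $\theta j=\iota$.
\end{definition}

Up to isomorphism, the $\rC^*$-covers form a complete lattice $\cstarlattice(\A)$, ordered by the existence of morphisms. Its least element is the {\bf C*-envelope} $\rC^*_e(\A)$ and its greatest element is the {\bf maximal C*-cover} $\rC^*_{\max}(\A)$. Every representation $\rho$ of $\A$ extends uniquely to a $*$-representation $\widehat\rho$ of $\rC^*_{\max}(\A)$. A $\rC^*$-algebra is {\bf residually finite-dimensional}, or RFD, if its finite-dimensional $*$-representations separate points.

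A {\bf dilation} of $\rho:\A\to B(\H)$ is a representation $\sigma$ on a space $\K\supset\H$ such that $\rho(a)=P_\H\sigma(a)|_\H$ for all $a\in\A$. By Sarason's lemma \cite{Sarason}, we then have $\H=\M\ominus\N$ for $\sigma$-invariant subspaces $\N\subset\M$. We say that $\rho$ is {\bf maximal} if $\H$ reduces each of its dilations. Define an ideal of $\rC^*_{\max}(\A)$ by
\[
\I(\A)=\bigcap\{\ker\widehat\rho : \rho \text{ is a finite-dimensional maximal representation of }\A\},
\]
an empty intersection being the whole algebra. The first part of the next statement is standard \cite{DM,MS}. The second is a continuity statement, whose proof we phrase in terms of the block removal procedure of \cite{HRT}.

\begin{proposition}\label{p:tails}
Let $\A$ be an operator algebra.
\begin{enumerate}
\item If $\I(\A)=0$, then $\cstarlattice(\A)$ is a single point.
\item The class of representations $\rho$ with $\widehat\rho(\I(\A))=0$ is closed under direct summands and under pointwise norm limits of sequences.
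\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $(\B,\iota)$ be a $\rC^*$-cover, with morphism $\theta:\rC^*_{\max}(\A)\to\B$, and let $\rho$ be a maximal representation on $\H$. The theorems of Arveson and Stinespring give a $*$-representation $\sigma$ of $\B$ such that $\sigma\iota$ dilates $\rho$. Then $\H$ reduces $\sigma$, and so $\widehat\rho$ factors through $\theta$. Hence $\ker\theta\subset\I(\A)=0$.

(2) The claim about summands is clear. Suppose that $\rho_n\to\rho$ pointwise in norm and that each $\widehat\rho_n$ annihilates $\I(\A)$. Let $\B_m$ be the range of $\bigoplus_{n\geq m}\widehat\rho_n$. Removing the first block gives a surjection $\B_m\to\B_{m+1}$, and the induced map $\rC^*_{\max}(\A)\to\varinjlim\B_m$ annihilates $\I(\A)$. The image of an element $b$ has norm $\limsup_n\|\widehat\rho_n(b)\|$. This equals $\|\widehat\rho(b)\|$ when $b$ is a $*$-polynomial in elements of $\A$, and hence for all $b$. Thus $\widehat\rho(\I(\A))=0$.
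\end{proof}

Let $\fC_d$ be the family of all $d$-tuples $T=(T_1,\ldots,T_d)$ of commuting contractions on Hilbert spaces. We write $T^*=(T_1^*,\ldots,T_d^*)$. We call $T$ {\bf strict} if $\|T_i\|<1$ for every $i$, and a {\bf matrix tuple} if it acts on a finite-dimensional space. The operator algebra $\U_d$ is the completion of $\bbC[z_1,\ldots,z_d]$ for the matrix norms
\[
\|[p_{jk}]\|=\sup_{T\in\fC_d}\|[p_{jk}(T)]\|.
\]
Its representations are exactly the maps $\rho_T:p\mapsto p(T)$ with $T\in\fC_d$. Consequently, $\rC^*_{\max}(\U_d)$ is the universal unital $\rC^*$-algebra generated by $d$ commuting contractions. We apply the words dilation and maximal to $T$ by way of $\rho_T$. In particular, dilations are always required to lie in $\fC_d$.

\section{Maximal tuples of commuting matrices}\label{s:maximal}

For a contraction $V$, put $\Iso(V)=\ker(I-V^*V)$. This is the space of vectors on which $V$ is isometric. Since $V$ maps it isometrically onto $\Iso(V^*)$, the two spaces have the same dimension. A contractive dilation cannot change the action of $V$ on $\Iso(V)$, and commutativity can spread this constraint to other vectors. The next definition makes this precise.

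\begin{definition}\label{d:rigid}
Let $T$ be a commuting $d$-tuple on a finite-dimensional space $\H$ and let $\lambda\in\ol{\bbD}^d$. A {\bf $\lambda$-cocycle} for $T$ is a tuple $x=(x_1,\ldots,x_d)$ of linear functionals on $\H$ such that
\[
x_i\circ(T_j-\lambda_j)=x_j\circ(T_i-\lambda_i),\qquad 1\leq i,j\leq d.
\]
A matrix tuple $T\in\fC_d$ is {\bf rigid} if, for every $\lambda\in\ol{\bbD}^d$, the only $\lambda$-cocycle with $x_i|_{\Iso(T_i)}=0$ for all $i$ is $x=0$.
\end{definition}

The resulting test is in the spirit of the linear test for Arveson extreme points of free spectrahedra \cite{EHKM}.

\begin{lemma}\label{l:test}
Let $T\in\fC_d$ be a matrix tuple. If $T$ and $T^*$ are rigid, then $T$ is maximal.
\end{lemma}

\begin{proof}
Let $V$ be a dilation of $T$, and write $\H=\M\ominus\N$ with $\M$ and $\N$ invariant for $V$. On $\M=\H\oplus\N$ we have
\[
V_i|_\M=\begin{bmatrix}T_i&0\\X_i&W_i\end{bmatrix},
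\]
where $W\in\fC_d$. Since $V_i$ is a contraction, $X_i$ vanishes on $\Iso(T_i)$. Commutativity gives
\begin{equation}\label{eq:leak}
X_iT_j+W_iX_j=X_jT_i+W_jX_i.
\end{equation}

Suppose that some $X_i$ is non-zero. Let $\B$ be the commutative unital Banach algebra generated by $W$, and let $\X$ be the algebraic $\B$-module generated by $X_1\H+\cdots+X_d\H$. It is non-zero and finitely generated, so it has a simple quotient. That quotient is isomorphic to $\B/\ker\chi=\bbC$ for a character $\chi$ of $\B$. Thus there is a non-zero linear functional $f$ on $\X$ with $f(bv)=\chi(b)f(v)$ for $b\in\B$ and $v\in\X$. Put $\lambda_i=\chi(W_i)\in\ol\bbD$ and $x_i=f\circ X_i$. By \eqref{eq:leak}, $x$ is a $\lambda$-cocycle, and $x_i$ vanishes on $\Iso(T_i)$. Since $f$ cannot vanish on a generating set of $\X$, we have $x\neq0$. This contradicts rigidity.

Hence $\H$ is invariant for $V$. The same argument, applied to the dilation $V^*$ of $T^*$, shows that $\H$ is invariant for $V^*$.
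\end{proof}

\subsection{Parrott blocks}\label{ss:parrott}

Let $\omega$ be a primitive eighth root of unity, and consider the unitaries
\[
U_1=\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad
U_2=\begin{bmatrix}\omega&0\\0&-\omega\end{bmatrix},\qquad
U_3=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
They are linearly independent, and the commutator $[U_2,U_3]=2U_2U_3$ is invertible. Give $M_2$ the Hilbert--Schmidt inner product. Parrott's triple \cite{Parrott} acts on $M_2\oplus M_2$ by
\[
N_i(h_0\oplus h_1)=0\oplus U_ih_0.
\]
For $0<s<1$, let $a=a(s)=(s,s^2,0)$. The {\bf Parrott block with parameter $s$} is the commuting triple
\[
R_i=(N_i+a_i)(I+a_iN_i)^{-1}=a_iI+(1-a_i^2)N_i,\qquad i=1,2,3.
\]
For every vector $v$ we have
\[
\|(I+a_iN_i)v\|^2-\|(N_i+a_i)v\|^2=(1-a_i^2)(\|v\|^2-\|N_iv\|^2).
\]
It follows that $R_i$ is a contraction and that $\Iso(R_i)$ is the range of the map $J_i$ on $M_2$, where
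\begin{equation}\label{eq:J}
J_ih=h\oplus a_iU_ih\qquad\text{and}\qquad R_iJ_ih=a_ih\oplus U_ih.
\end{equation}

The first part of the next lemma is a version of the computations of Parrott and Timko \cite{Parrott,Timko}. The second part will allow a block to pass its rigidity on to another tuple.

\begin{lemma}\label{l:block}
Let $R$ be the Parrott block with parameter $s$, let $\lambda\in\ol\bbD^3$, and let $x$ be a $\lambda$-cocycle for $R$. Suppose that there is $\gamma\in\bbC^3$ such that
\[
x_i(J_ih)=\gamma_i\tr h,\qquad h\in M_2,\ i=1,2,3.
\]
\begin{enumerate}
\item If $\gamma=0$, then $x=0$. In other words, $R$ is rigid.
\item The vectors $\gamma$ and $\lambda-a(s)$ are linearly dependent.
\end{enumerate}
Both statements remain true if each $U_i$ is replaced by $U_i^*$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda=a$, so that (2) is trivial. Define $X_i\in M_2$ by $x_i(0\oplus h)=(1-a_i^2)\tr(X_ih)$. The cocycle identity gives $X_iU_j=X_jU_i$. Since $U_1=I$, we obtain $X_j=X_1U_j$, and then $X_1[U_2,U_3]=0$. Hence every $X_i$ is zero, and $x_i$ vanishes on $0\oplus M_2$. This space and the range of $J_i$ together span $M_2\oplus M_2$, which proves (1).

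Now suppose that $\lambda_j\neq a_j$ for some $j$. Then $R_j-\lambda_j$ is invertible. With $f=x_j\circ(R_j-\lambda_j)^{-1}$, the cocycle identity gives $x_i=f\circ(R_i-\lambda_i)$ for all $i$. Write $f(h_0\oplus h_1)=\tr(F_0h_0+F_1h_1)$. By \eqref{eq:J}, the hypothesis becomes
\begin{equation}\label{eq:block}
(a_i-\lambda_i)F_0+(1-a_i\lambda_i)F_1U_i=\gamma_iI,\qquad i=1,2,3.
\end{equation}
Note that $1-a_i\lambda_i\neq0$.

If $\gamma=0$, then $F_1U_i=\mu_iF_0$, where $\mu_i=(\lambda_i-a_i)/(1-a_i\lambda_i)$. If $\mu_1=0$, this gives $F_1=0$. If $\mu_1\neq0$, it gives $F_1U_i=(\mu_i/\mu_1)F_1$, so that $F_1[U_2,U_3]=0$ and again $F_1=0$. As $\mu_j\neq0$, we also have $F_0=0$. This proves (1).

Finally, assume that $\gamma$ and $\lambda-a$ are independent. Choose $c\in\bbC^3$ with $\sum_i c_i(a_i-\lambda_i)=0$ and $\sum_i c_i\gamma_i=1$. The corresponding combination of the equations \eqref{eq:block} shows that $F_1$ is invertible. Next, choose a non-zero $c\in\bbC^3$ for which both sums vanish. Then $\sum_i c_i(1-a_i\lambda_i)U_i=0$, contrary to the independence of the $U_i$. This proves (2).

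We used only that $U_1=I$, that the $U_i$ are independent unitaries, and that $[U_2,U_3]$ is invertible. The adjoints have the same properties.
\end{proof}

\subsection{Binding a strict triple to Parrott blocks}

The linear system in the next definition will arise in Section \ref{s:limits} as the first order form of rigidity.

\begin{definition}\label{d:bind}
Let $R,Z\in\fC_3$ be matrix triples on $\R$ and $\Z$, respectively. An operator $B:\R\to\Z$ {\bf binds $Z$ to $R$} if the following holds. Whenever $\lambda\in\ol\bbD^3$, $x$ is a $\lambda$-cocycle for $R$, and $u_1,u_2,u_3\in\Z$ satisfy
\begin{equation}\label{eq:bind}
x_i(k)=\langle Bk,u_i\rangle-\langle BR_ik,Z_iu_i\rangle,\qquad k\in\Iso(R_i),\ i=1,2,3,
\end{equation}
we have $x=0$ and $u_1=u_2=u_3=0$.
\end{definition}

Replacing $u_i$ by $-u_i$ shows that $-B$ binds $Z$ to $R$ whenever $B$ does.

\begin{proposition}\label{p:bind}
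Let $Z\in\fC_3$ be a strict triple on a space $\Z$ of finite dimension $m$. Let $R$ be a direct sum of $8m$ Parrott blocks, indexed by
\[
(p,q,e)\in\{1,\ldots,m\}\times\{1,2,3,4\}\times\{0,1\}.
\]
Assume that, for each fixed $(p,e)$, the four blocks have distinct parameters. Then the set of operators that bind $Z$ to $R$ and also bind $Z^*$ to $R^*$ is open and non-empty.
\end{proposition}

\begin{proof}
Suppose that $B_n\to B$ and that no $B_n$ binds $Z$ to $R$. Normalize the corresponding solutions $(x,u)$ to have norm one. Along a subsequence, these solutions and the points $\lambda$ converge, and the limit shows that $B$ does not bind $Z$ to $R$. The same applies to the adjoints, so the set is open.

Let $y_1,\ldots,y_m$ be a basis of $\Z$, and define $B$ on the block $(p,q,e)$ by
\[
B(h_0\oplus h_1)=(\tr h_e)\,y_p.
\]
Let $\lambda$, $x$ and $u$ satisfy the hypotheses of Definition \ref{d:bind}. Fix $p$, and put
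\[
\alpha_i=\langle y_p,u_i\rangle\qquad\text{and}\qquad\beta_i=\langle y_p,Z_iu_i\rangle.
\]
The restriction of $x$ to any block is a $\lambda$-cocycle for that block. On a block $(p,q,0)$ with parameter $s$, equations \eqref{eq:J} and \eqref{eq:bind} give $x_i(J_ih)=(\alpha_i-a_i\beta_i)\tr h$. By Lemma \ref{l:block} (2), the matrix
\begin{equation}\label{eq:rank}
\begin{bmatrix}
\alpha_1-s\beta_1&\alpha_2-s^2\beta_2&\alpha_3\\
\lambda_1-s&\lambda_2-s^2&\lambda_3
\end{bmatrix}
\end{equation}
has rank at most one for four distinct values of $s$. The minor formed by its first two columns is
\[
(\beta_1-\beta_2)s^3+(\lambda_1\beta_2-\alpha_1)s^2+(\alpha_2-\lambda_2\beta_1)s+(\alpha_1\lambda_2-\alpha_2\lambda_1).
\]
All four coefficients must vanish, and so $\alpha_1=\lambda_1\beta_1$ and $\alpha_2=\lambda_2\beta_1$. Since $p$ was arbitrary,
\[
u_1=\ol{\lambda_1}Z_1u_1\qquad\text{and}\qquad u_2=\ol{\lambda_2}Z_1u_1.
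\]
As $\|Z_1\|<1$, we conclude that $u_1=u_2=0$. The first and third columns of \eqref{eq:rank} now give $\alpha_3(\lambda_1-s)=0$ for four values of $s$. Thus $\alpha_3=0$ for every $p$, and $u_3=0$. By \eqref{eq:bind}, each $x_i$ vanishes on $\Iso(R_i)$, and Lemma \ref{l:block} (1) gives $x=0$ on every block. Therefore $B$ binds $Z$ to $R$.

After interchanging $h_0$ and $h_1$, the adjoint of a Parrott block is the block with the same parameter built from the $U_i^*$. The same argument, using the blocks $(p,q,1)$, shows that $B$ binds $Z^*$ to $R^*$.
\end{proof}

\section{Limits of maximal tuples}\label{s:limits}

Throughout this section, we fix $d\geq3$ and a strict matrix tuple $Y\in\fC_d$ on a space $\F$. We first enlarge $Y$ to a tuple $A$, and then deform $A$ into a maximal tuple. The Parrott blocks will control the first three variables. Each further variable requires one auxiliary space $\E_l$, and these spaces are absent when $d=3$.

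\subsection{The enlarged tuple}

Let $\E_4,\ldots,\E_d$ be Hilbert spaces of dimension $\max\{8,\dim\F\}$, and put
\[
\Z=\F\oplus\E_4\oplus\cdots\oplus\E_d,\qquad m=\dim\Z.
\]
Let $R$ be a direct sum of $8m$ Parrott blocks on a space $\R$, indexed as in Proposition \ref{p:bind}. We choose the parameters as follows.
\begin{itemize}
\item If $d=3$, fix any four distinct numbers $s_1,\ldots,s_4\in(0,1)$, and give the block $(p,q,e)$ the parameter $s_q$.
\item If $d\geq4$, choose the $8m$ parameters and further numbers $b_4,\ldots,b_d\in(0,1)$ so that all of them are distinct and none is an eigenvalue of $Y_1$.
\end{itemize}
Let $\R_s$ be the sum of the blocks with parameter $s$. We write $\R_s=\V_s\oplus\V_s$, where $\V_s$ is a direct sum of copies of $M_2$. The $U_i$ act on $\V_s$ by left multiplication, and \eqref{eq:J} defines maps $J_{s,i}:\V_s\to\R_s$, each a non-zero multiple of an isometry.

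The space $\H=\R\oplus\Z$ is the orthogonal sum of the spaces $\R_s$, $\F$ and $\E_l$, which we call its {\bf pieces}. Define $A\in\fC_d$ on $\H$ by
\[
A|_\R=(R_1,R_2,R_3,0,\ldots,0),\qquad A|_\F=Y,\qquad
A_i|_{\E_l}=\begin{cases}b_lI,&i=1,\\ I,&i=l,\\0,&\text{otherwise.}\end{cases}
\]
The triple $Z=(A_1,A_2,A_3)|_\Z$ is strict. Hence $\Iso(A_i)=\Iso(R_i)\subset\R$ for $i\leq3$, while $\Iso(A_l)=\E_l$ for $l\geq4$.

\begin{lemma}\label{l:gamma}
There is a self-adjoint operator $\Gamma$ on $\H$ with the following properties.
\begin{enumerate}
\item The compressions of $\Gamma$ to $\R$ and to each $\E_l$ are zero.
\item The operator $B=P_\Z\Gamma|_\R$ binds $Z$ to $R$, and binds $Z^*$ to $R^*$.
\item For each $l\geq4$ and each piece $\X\neq\E_l$, the map $P_\X\Gamma|_{\E_l}:\E_l\to\X$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the real vector space of self-adjoint operators satisfying (1). By Proposition \ref{p:bind}, condition (2) defines a non-empty open subset of it. If $d\geq4$, then each $\R_s$ has dimension $8$, so $\dim\X\leq\dim\E_l$ for every piece $\X$. Each of the finitely many conditions in (3) therefore defines a dense open subset.
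\end{proof}

We fix such an operator $\Gamma$.

\subsection{Tilting the inner product}

For the inner product given by $I+t\Gamma$, the operators $A_i$ need not be contractions. We show that a second order correction restores contractivity without losing any isometric vectors.

\begin{proposition}\label{p:deform}
For all sufficiently small real $t$, there are a commuting $d$-tuple $A(t)$ and a positive invertible operator $G(t)$ on $\H$ with the following properties.
\begin{enumerate}
\item We have $A(t)=A+O(t^2)$ and $G(t)=I+t\Gamma+O(t^2)$.
\item Every piece reduces $A(t)$. Moreover, $A(t)|_\F=Y$ and $A_1(t)|_{\E_l}=b_lI$. On $\R_s$, all products $(A_i(t)-a_i(s))(A_j(t)-a_j(s))$ with $i,j\leq3$ vanish.
\item For each $i$, the operator $\Delta_i(t)=G(t)-A_i(t)^*G(t)A_i(t)$ is positive, and
\[
\dim\ker\Delta_i(t)=\dim\Iso(A_i).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the real vector space of pairs $(C,D)$, with $C=(C_1,\ldots,C_d)$, of the following form.
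\begin{itemize}
\item For $i\leq3$, the operator $C_i$ is zero on $\Z$. On each $\R_s$, it is given by $h_0\oplus h_1\mapsto0\oplus c_{s,i}h_0$ for an arbitrary $c_{s,i}\in B(\V_s)$.
\item For $l\geq4$, the operator $C_l$ is an arbitrary operator on $\E_l$, extended by zero.
\item The operator $D$ is an arbitrary self-adjoint operator on $\R$, extended by zero.
\end{itemize}
For every such $C$, the tuple $A+C$ commutes and has the properties in (2). Put $G=I+t\Gamma+D$. With respect to $\H=\Iso(A_i)\oplus\Iso(A_i)^\perp$, write
\[
G-(A_i+C_i)^*G(A_i+C_i)=\begin{bmatrix}K_i&L_i^*\\L_i&H_i\end{bmatrix}.
\]
At $(t,C,D)=0$, the entries $K_i$ and $L_i$ vanish and $H_i$ is positive definite. Near the origin, the Schur complements $\Phi_i=K_i-L_i^*H_i^{-1}L_i$ therefore define a smooth map $\Phi(t,C,D)$ into $\bigoplus_iB(\Iso(A_i))_{\mathrm{sa}}$, and the conclusion of (3) holds wherever $\Phi=0$.

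The derivative of $\Phi_i$ at the origin sends $(t,C,D)$ to the compression to $\Iso(A_i)$ of
\[
(t\Gamma+D)-A_i^*(t\Gamma+D)A_i-A_i^*C_i-C_i^*A_i.
\]
The terms involving $\Gamma$ compress to zero by Lemma \ref{l:gamma} (1), so $\partial_t\Phi(0)=0$. We claim that the derivative in $(C,D)$ is surjective. Granting this, restrict $(C,D)$ to a subspace on which that derivative is bijective. The implicit function theorem gives a smooth curve $(C(t),D(t))$ through the origin with $\Phi(t,C(t),D(t))=0$. Its derivative at $t=0$ vanishes, so the curve is $O(t^2)$. Then $A(t)=A+C(t)$ and $G(t)=I+t\Gamma+D(t)$ are as required.

To prove the claim, let $W_i$ be self-adjoint operators supported on $\Iso(A_i)$ such that $(W_1,\ldots,W_d)$ is orthogonal to the range for the trace pairing. We vary $D$ and the $C_i$ separately. Since each $C_i$ ranges over a complex vector space, we obtain
\begin{equation}\label{eq:dual}
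\tr(W_iA_i^*C_i)=0\ \text{ for all $i$ and all $C_i$},\qquad\sum_{i=1}^3(W_i-A_iW_iA_i^*)=0.
\end{equation}
For $l\geq4$, the first condition gives $W_l=0$. For $i\leq3$, fix two parameters $s$ and $s'$. The block of $W_i$ from $\R_{s'}$ to $\R_s$ has the form $J_{s,i}w_iJ_{s',i}^*$ for some $w_i:\V_{s'}\to\V_s$.

If $s=s'$, then by \eqref{eq:J} the first condition in \eqref{eq:dual} says that $\tr(w_iU_i^*c_{s,i})=0$ for every $c_{s,i}$. Hence $w_i=0$.

If $s\neq s'$, put $a=a(s)$ and $a'=a(s')$. By \eqref{eq:J}, the second condition in \eqref{eq:dual} gives
\[
\sum_{i=1}^3\begin{bmatrix}(1-a_ia_i')w_i&(a_i'-a_i)w_iU_i^*\\(a_i-a_i')U_iw_i&(a_ia_i'-1)U_iw_iU_i^*\end{bmatrix}=0.
\]
After division by $s-s'$, the off-diagonal entries read
\[
w_1+(s+s')w_2U_2^*=0\qquad\text{and}\qquad w_1+(s+s')U_2w_2=0.
\]
Thus $U_2w_2=w_2U_2^*$. Applying this twice yields $\omega^2w_2=\ol\omega^2w_2$, and so $w_2=0$. It follows that $w_1=0$, and the upper left entry then gives $w_3=0$. Hence every $W_i$ is zero, which proves the claim.
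\end{proof}

Next, we compute how the isometric vectors move.

\begin{lemma}\label{l:motion}
Let $V=V'\oplus V''$ be a contraction on a finite-dimensional space $\H'\oplus\H''$, with $\|V''\|<1$. Let $\Theta$ be a self-adjoint operator with $\Theta\H'\subset\H''$. Suppose that $V(t)=V+O(t^2)$ and $G(t)=I+t\Theta+O(t^2)$, and that the kernel of $\Delta(t)=G(t)-V(t)^*G(t)V(t)$ has the same dimension as $\Iso(V)$. Then, for small $t$, there are linear maps $\kappa_t:\Iso(V)\to\ker\Delta(t)$ such that
\[
\kappa_tk=k-t(I-V''^*V'')^{-1}(\Theta k-V''^*\Theta V'k)+O(t^2)\|k\|.
\]
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $\Iso(V)^\perp$. For small $t$, the operator $P\Delta(t)P$ is invertible on that subspace. The kernel of $P\Delta(t)$ is then the range of the injective map
\[
\kappa_tk=k-(P\Delta(t)P)^{-1}P\Delta(t)k,\qquad k\in\Iso(V).
\]
This range contains $\ker\Delta(t)$ and has the same dimension, so the two are equal. Since $\Iso(V)\subset\H'$, we have
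\[
\Delta(t)k=t(\Theta k-V''^*\Theta V'k)+O(t^2)\|k\|.
\]
The vector in parentheses lies in $\H''\subset\Iso(V)^\perp$, where $\Delta(0)$ acts as $I-V''^*V''$. The formula follows.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{t:limit}
Let $d\geq3$ and let $Y\in\fC_d$ be a strict matrix tuple.
\begin{enumerate}
\item There is a sequence of maximal matrix tuples in $\fC_d$ that converges in norm to a tuple having $Y$ as a direct summand.
\item Let $d=3$ and let $s_1,\ldots,s_4\in(0,1)$ be distinct. Then each term of the sequence can be chosen similar to
\[
Y\oplus\bigoplus_{q=1}^4\big(a(s_q)+N^{(q)}\big)
\]
for some triples $N^{(q)}$ with $N^{(q)}_iN^{(q)}_j=0$ for all $i,j$.
\end{enumerate}
\end{theorem}

\begin{proof}
With the notation of Proposition \ref{p:deform}, define
\[
T_i(t)=G(t)^{1/2}A_i(t)G(t)^{-1/2}.
\]
Since $I-T_i(t)^*T_i(t)=G(t)^{-1/2}\Delta_i(t)G(t)^{-1/2}$, we have $T(t)\in\fC_d$ and $\Iso(T_i(t))=G(t)^{1/2}\ker\Delta_i(t)$. Moreover, $T(t)\to A$ as $t\to0$, and $Y$ is a direct summand of $A$. In view of Proposition \ref{p:deform} (2) and Lemma \ref{l:test}, both statements will follow once $T(t)$ and $T(t)^*$ are shown to be rigid for all small $t>0$.

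Composition with $G(t)^{1/2}$ carries cocycles for $T(t)$ to cocycles for $A(t)$. Thus, to prove that $T(t)$ is rigid, we must show that a $\lambda$-cocycle $x$ for $A(t)$ is zero whenever
\begin{equation}\label{eq:vanish}
x_i|_{\ker\Delta_i(t)}=0,\qquad i=1,\ldots,d.
\end{equation}

We first show that, for all small $t>0$ and all $\lambda\in\ol\bbD^d$, condition \eqref{eq:vanish} forces $x_1=x_2=x_3=0$. Otherwise, there are $t_n\downarrow0$ and $\lambda^{(n)}$-cocycles $x^{(n)}$ for $A(t_n)$ that satisfy \eqref{eq:vanish} and whose first three entries are not all zero. For $i\leq3$, put
\[
f_i^{(n)}=x_i^{(n)}|_\R\qquad\text{and}\qquad g_i^{(n)}=t_n\,x_i^{(n)}|_\Z.
\]
Rescale $x^{(n)}$ so that $\sum_{i\leq3}(\|f_i^{(n)}\|+\|g_i^{(n)}\|)=1$. After passing to a subsequence, we have $\lambda^{(n)}\to\lambda$, $f^{(n)}\to f$ and $g^{(n)}\to g$, where $(f,g)\neq0$. Since $\R$ reduces $A(t_n)$, the limit $f$ is a $(\lambda_1,\lambda_2,\lambda_3)$-cocycle for $R$.

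Apply Lemma \ref{l:motion} to $A_i=R_i\oplus Z_i$ with $\Theta=\Gamma$. For $k\in\Iso(R_i)$, we obtain
\[
0=x_i^{(n)}(\kappa_{t_n}k)=f_i^{(n)}(k)-g_i^{(n)}\big((I-Z_i^*Z_i)^{-1}(Bk-Z_i^*BR_ik)\big)+O(t_n),
\]
where the error is estimated using $\|x_i^{(n)}\|=O(1/t_n)$. Let $u_i\in\Z$ be the vector that represents the functional $g_i\circ(I-Z_i^*Z_i)^{-1}$. In the limit,
\[
f_i(k)=\langle Bk,u_i\rangle-\langle BR_ik,Z_iu_i\rangle,\qquad k\in\Iso(R_i).
\]
Since $B$ binds $Z$ to $R$, we get $f=0$ and $u=0$. Then $g=0$ as well, a contradiction.

Now let $l\geq4$. Apply Lemma \ref{l:motion} to $A_l=I\oplus V''$ on $\E_l\oplus\E_l^\perp$. It gives maps $\kappa_t:\E_l\to\ker\Delta_l(t)$ with
\[
\kappa_tk=k-t(I-V''^*V'')^{-1}(I-V''^*)\Gamma k+O(t^2)\|k\|.
\]
The operator $(I-V''^*V'')^{-1}(I-V''^*)$ is invertible and is reduced by every piece $\X\neq\E_l$. By Lemma \ref{l:gamma} (3), the maps $t^{-1}P_\X\kappa_t$ therefore converge to a surjection onto $\X$. Also, $P_{\E_l}\kappa_t\to I$. Hence, for small $t>0$, the space $\ker\Delta_l(t)$ projects onto every piece.

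On the other hand, since $x_1=0$, the cocycle identity gives $x_l\circ(A_1(t)-\lambda_1)=0$. By Proposition \ref{p:deform} (2), the spectra of $A_1(t)$ on the pieces $\R_s$, $\F$ and $\E_j$ are $\{s\}$, the spectrum of $Y_1$, and $\{b_j\}$. These sets are pairwise disjoint by our choice of parameters for $d\geq4$. So $A_1(t)-\lambda_1$ is invertible on all pieces but at most one, and $x_l=x_l\circ P_\X$ for a single piece $\X$. By \eqref{eq:vanish}, $x_l$ vanishes on $P_\X\ker\Delta_l(t)=\X$. Thus $x_l=0$, and $T(t)$ is rigid.

Finally, $T(t)^*$ arises from the pair $(A(t)^*,G(t)^{-1})$ just as $T(t)$ arises from $(A(t),G(t))$. We have $A(t)^*=A^*+O(t^2)$ and $G(t)^{-1}=I-t\Gamma+O(t^2)$, and
\[
\dim\Iso(T_i(t)^*)=\dim\Iso(T_i(t))=\dim\Iso(A_i)=\dim\Iso(A_i^*).
\]
The pieces reduce $A(t)^*$, and for $d\geq4$ the spectra of $A_1(t)^*$ on them are disjoint. The operator $-\Gamma$ has all the properties in Lemma \ref{l:gamma}, and in particular $-B$ binds $Z^*$ to $R^*$. The preceding argument therefore applies, and shows that $T(t)^*$ is rigid for all small $t>0$.
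\end{proof}

\section{Commutative operator algebras with a unique C*-cover}\label{s:envelope}

To pass from matrices to operators, we need $\rC^*_{\max}(\U_d)$ to be RFD. This is a case of a theorem of Clou\^atre and Dor-On \cite[Theorem 1.5]{CDO}. We include a short direct proof. It tensors with the unilateral shift and truncates, as in \cite[Section 3.1]{HRT}, except that the truncation takes place inside the graph of an intertwining map.

\begin{proposition}[Clou\^atre--Dor-On]\label{p:rfd}
The C*-algebra $\rC^*_{\max}(\U_d)$ is RFD.
\end{proposition}

\begin{proof}
Let $q$ be a non-commutative $*$-polynomial, and let $c$ be the supremum of $\|q(Y)\|$ over matrix tuples $Y\in\fC_d$. Let $T\in\fC_d$ act on $\H$, let $\xi\in\H$ be a unit vector, and let $0<r<1$. It suffices to prove that $\|q(rT)\xi\|\leq c$.

Let $\F_0$ be the span of the vectors $w(rT)\xi$, where $w$ runs over the $*$-monomials of length at most $\deg q$. Put $\F_k=\spn\{T^\alpha\F_0:|\alpha|=k\}$. These spaces are finite-dimensional. Let $S$ be the unilateral shift for an orthonormal basis $e_0,e_1,\ldots$. The spaces
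\[
\K_n=\bigoplus_{k\geq n}\F_k\otimes e_k,\qquad n\geq0,
\]
are invariant for each $T_i\otimes S$. The bounded map $\Lambda:\K_0\to\H$ given by $\Lambda(\sum_k h_k\otimes e_k)=\sum_k r^kh_k$ satisfies $\Lambda(T_i\otimes S)=rT_i\Lambda$.

Fix $\varepsilon>0$. The closed subspaces $\M_n=\{\Lambda f\oplus\varepsilon f:f\in\K_n\}$ are invariant for the commuting contractions $V_i=rT_i\oplus(T_i\otimes S)$. They have finite codimension in $\M_0$, and they decrease to zero. Identify $\H$ with $\H\oplus0$. For $\eta\in\F_0$, the choice $f=\eta\otimes e_0$ shows that $\eta$ is within $\varepsilon\|\eta\|$ of $\M_0$. Hence, for $n$ large enough, the projection $P$ onto $\M_0\ominus\M_n$ satisfies
\[
\|\eta-P\eta\|\leq2\varepsilon\|\eta\|,\qquad\eta\in\F_0.
\]

The compression $Y$ of $V$ to $\M_0\ominus\M_n$ is a matrix tuple in $\fC_d$. If $w=zw'$, where $z$ is a variable or the adjoint of one, then
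\[
w(Y)P\xi-w(rT)\xi=Pz(V)\big(w'(Y)P\xi-w'(rT)\xi\big)-(I-P)w(rT)\xi.
\]
By induction, $\|w(Y)P\xi-w(rT)\xi\|\leq2\varepsilon(|w|+1)$ whenever $|w|\leq\deg q$. Thus $\|q(rT)\xi\|\leq c+O(\varepsilon)$, with a constant depending only on $q$. Let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{t:main}
Let $d\geq3$.
\begin{enumerate}
\item For every non-commutative $*$-polynomial $q$,
\[
\sup_{T\in\fC_d}\|q(T)\|=\sup\{\|q(T)\|:T\in\fC_d\text{ is a maximal matrix tuple}\}.
\]
\item The lattice $\cstarlattice(\U_d)$ is a single point. In particular, $\rC^*_e(\U_d)$ is the universal unital C*-algebra generated by $d$ commuting contractions.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{t:limit} (1) and Proposition \ref{p:tails} (2), the $*$-representation $\widehat\rho_Y$ annihilates $\I(\U_d)$ for every strict matrix tuple $Y$. An arbitrary matrix tuple $Y\in\fC_d$ is the limit of the strict tuples $rY$ as $r\uparrow1$, so the same is true for it. Proposition \ref{p:rfd} now gives $\I(\U_d)=0$. Statement (1) follows because injective $*$-homomorphisms are isometric, and statement (2) follows from Proposition \ref{p:tails} (1).
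\end{proof}

The restriction on $d$ is sharp, since for $d\leq2$ the $\rC^*$-envelope is commutative and the maximal $\rC^*$-cover is not. The commutative algebra $\U_d$ is not a $\rC^*$-algebra, as it has representations by non-normal operators. Theorem \ref{t:main} therefore answers the question from \cite{HRS} affirmatively.

We turn to the consequences for dilation theory. Following Agler \cite{Agler}, a {\bf model} for $\fC_d$ is a subfamily with two properties. First, it is closed under direct sums, and under passing from $T$ to its image in a unital $*$-representation of $\rC^*(I,T)$. Second, every member of $\fC_d$ is the restriction of a member of the subfamily to an invariant subspace. The {\bf boundary} of $\fC_d$ is its smallest model. For example, the coisometries form the boundary of $\fC_1$.

\begin{corollary}\label{c:model}
Let $d\geq3$.
\begin{enumerate}
\item Let $q$ be a non-commutative $*$-polynomial and let $c\geq0$. If every matrix tuple in $\fC_d$ has a dilation $V\in\fC_d$ with $\|q(V)\|\leq c$, then $\|q(T)\|\leq c$ for all $T\in\fC_d$.
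\item The only model for $\fC_d$ is $\fC_d$. Thus, $\fC_d$ is its own boundary.
\end{enumerate}
\end{corollary}

\begin{proof}
A maximal tuple is a direct summand of each of its dilations, so (1) follows from Theorem \ref{t:main} (1). For the same reason, a model contains every maximal matrix tuple. It then contains the direct sum $T$ of all maximal tuples on the spaces $\bbC^n$. By Theorem \ref{t:main} (1), every member of $\fC_d$ is the image of $T$ under a unital $*$-representation of $\rC^*(I,T)$.
\end{proof}

Our last result shows that a one point lattice can occur in finite dimensions. Fix distinct numbers $s_1,\ldots,s_4\in(0,1)$. Let $\J\subset\bbC[z_1,z_2,z_3]$ be the ideal of polynomials that vanish, along with their first partial derivatives, at the four points $a(s_q)=(s_q,s_q^2,0)$. The quotient
\[
\Q=\U_3/\ol\J
\]
is an operator algebra for the quotient matrix norms \cite[Proposition 2.3.4]{BLM}. Its representations correspond to the triples in $\fC_3$ that are annihilated by $\J$.

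\begin{theorem}\label{t:finite}
The algebra $\Q$ is commutative, non self-adjoint and of dimension $16$, and $\cstarlattice(\Q)$ is a single point.
\end{theorem}

\begin{proof}
The ideal $\J$ is the common kernel of $16$ independent functionals on the polynomials. These are continuous on $\U_3$, because its norm dominates the supremum norm over $\bbD^3$. Hence $\Q$ is isomorphic as an algebra to $\bbC[z_1,z_2,z_3]/\J$. It is commutative, has dimension $16$, and contains non-zero nilpotents. In particular, it is not a $\rC^*$-algebra.

The maximal $\rC^*$-cover of a finite-dimensional operator algebra is RFD \cite[Theorem 5.1]{CR}. By Proposition \ref{p:tails} (1), it is therefore enough to show that $\widehat\rho_Y(\I(\Q))=0$ for every matrix triple $Y\in\fC_3$ annihilated by $\J$.

Suppose first that $Y$ is strict. By Taylor's formula, the triples in Theorem \ref{t:limit} (2) are annihilated by $\J$. They are maximal in $\fC_3$, so they define maximal representations of $\Q$. The conclusion follows from Proposition \ref{p:tails} (2).

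In general, $\prod_q(z_i-a_i(s_q))^2$ belongs to $\J$, so each $Y_i$ has spectral radius less than one. The series $H=\sum_\alpha(Y^\alpha)^*Y^\alpha$, taken over all multi-indices, converges and satisfies $H-Y_i^*HY_i\geq I$. Put $G=I+\varepsilon H$ for $\varepsilon>0$. Then $G-Y_i^*GY_i\geq\varepsilon I$, so $G^{1/2}YG^{-1/2}$ is a strict triple annihilated by $\J$. It tends to $Y$ as $\varepsilon\to0$, and one more application of Proposition \ref{p:tails} (2) completes the proof.
\end{proof}

We have made no attempt to reduce the dimension in Theorem \ref{t:finite}. Also, our construction depends on the particular form of the Parrott blocks, and some such input is necessary: commuting pairs of contractions and commuting row contractions both have proper models \cite{Ando,RS}. This leaves two questions.

\begin{question}
What is the least dimension of a non self-adjoint unital operator algebra with only one $\rC^*$-cover?
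\end{question}

\begin{question}
Let $L$ be an injective linear map from $\bbC^d$ into a space of matrices. For which $L$ does the universal operator algebra of commuting $d$-tuples $T$ with $\|L(T)\|\leq1$ have only one $\rC^*$-cover?
\end{question}

\end{document}
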